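\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{A short proof of the hydrodynamic limit\\ of domino shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang proved that the height function of domino shuffling, started near any allowed profile, converges to the viscosity solution of a Hamilton-Jacobi equation with an explicit nonconvex Hamiltonian. We give a short proof of this theorem which needs no Gibbs measures, no Kasteleyn theory and no spaces of semigroups. The shuffle is written as a random min-max recursion, and every limit point is identified by comparison with one special solution, the growing Aztec diamond. The mean of that solution satisfies a linear wave equation. Its limit is given by the area common to two spherical caps, and the formula for the Hamiltonian is the spherical law of cosines.
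\end{abstract}
\tableofcontents

\section{Introduction}

Domino shuffling is a random operation on domino tilings, introduced by Elkies, Kuperberg, Larsen and Propp \cite{EKLP92} and extended to general weights by Propp \cite{Pr03}. On tilings of the whole plane it moves the height function by local rules, and so defines a $(2+1)$-dimensional growth process. Zhang \cite{Zh18} showed that, with space, time and height all scaled by $n$, this process converges to the viscosity solution of
\[
u_t+H(u_x)=0,
\]
where $H$ is explicit and neither convex nor concave. Our aim is to reprove that theorem, for all weights and initial conditions allowed in \cite{Zh18}, by elementary means.

We first recall the earlier work. The proof in \cite{Zh18} follows the method of Rezakhanlou \cite{Re01}. The dynamics is interpolated to a random semigroup acting on continuous profiles, and the laws of these semigroups are shown to be tight. The limit is then identified on linear profiles. This last step uses the Gibbs measures of the dimer model, their invariance under shuffling, their exact edge probabilities, and the variance and correlation bounds of \cite{KOS06}. For other growth models, Lerouvillois \cite{Le20} replaced tightness by almost sure compactness, and Lerouvillois and Toninelli \cite{LT20} dispensed with the convergence of the semigroup. In these works too the speed comes from the stationary measures.

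The proof below has three steps.
\begin{enumerate}
\item Each update is a maximum or a minimum of two neighboring heights, according to a coin. This rule is visibly monotone and accepts real initial data, so the profile need not be discretized. It also gives concentration at once, so limit points are deterministic.
\item For one special solution, running time backwards exchanges maximum and minimum. The sum of a forward and a backward step is therefore linear in the mean. We solve this linear equation and find that the tangent planes of the limit give the speed at every interior slope.
\item At a point where a test function touches an arbitrary limit, we compare with the special solution. This gives the viscosity inequalities.
\end{enumerate}

Several of the ideas are borrowed. The closest is due to Chhita and Toninelli \cite{CT21}, who expressed the stationary speed of shuffling through the tangent planes of the Aztec diamond limit shape, relying on dimer theory and the variational principle. The limit shape itself is not new. It goes back to Cohn, Elkies and Propp \cite{CEP96}, who applied the saddle point method to a generating function of Gessel, Ionescu and Propp. Our wave equation is a height function counterpart of that rational generating function, and a discrete wave equation also appears for the Aztec diamond in \cite{CR24}. Lemma~\ref{lem:reverse} is a form of the argument with compatible alternating sign matrices in \cite{EKLP92}. Concentration obtained one time layer at a time is known for growth models and for games \cite{Ch21,GZ21}. Step 3 is the monotone scheme argument of Barles and Souganidis \cite{BS91}, which \cite{Re01,Zh18,Le20} use with linear profiles. We prove all that we need of these facts. Apart from classical analysis and spherical geometry, we quote only McDiarmid's inequality and the uniqueness of viscosity solutions.

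Section~\ref{sec:setup} defines the process and Section~\ref{sec:main} states the theorem. The three steps occupy Sections~\ref{sec:lp}, \ref{sec:aztec} and~\ref{sec:vs}. Section~\ref{sec:rem} contains some remarks.

\section{General setup}\label{sec:setup}

\subsection{Shuffling height process}

Fix a weight $a>0$ and put
\[
p=\frac1{1+a},\qquad q=\frac a{1+a}.
\]
A {\it $p$-coin} equals $1$ with probability $p$ and $0$ with probability $q$. Points $x\in\Z^2$ are called {\it faces}, and are even or odd according to the parity of $x_1+x_2$. When a function and a point $x$ are understood, $E,W$ denote its values at the horizontal neighbors $x\pm e_1$, and $N,S$ its values at the vertical neighbors $x\pm e_2$.

A function $h:\Z^2\to\Z$ is {\it admissible} if $h(0)\in4\Z$ and, at every even face $x$,
\begin{equation}\label{eq:adm}
E,W\in\{h(x)-1,\,h(x)+3\},\qquad N,S\in\{h(x)+1,\,h(x)-3\}.
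\end{equation}
These are the height functions of domino tilings. Each unit square has exactly one side along which $h$ jumps by $3$, and erasing those sides leaves the tiling. In particular, no face has both a horizontal and a vertical jump of size $3$.

To {\it update} a face $x$ at which \eqref{eq:adm} holds, we draw a fresh $p$-coin and replace $h(x)$ by
\begin{itemize}
\item $h(x)-2$, if $N$ or $S$ equals $h(x)-3$;
\item $h(x)+2$, if $E$ or $W$ equals $h(x)+3$;
\item in the remaining case, $h(x)-2$ if the coin is $1$ and $h(x)+2$ if it is $0$.
\end{itemize}
After all faces of one parity are updated, \eqref{eq:adm} holds at the faces of the other parity. A {\it shuffle} updates all even faces, then updates all odd faces, and then lowers every height by $2$. This is the dynamics of \cite[Table 1]{Zh18}. We write $h(x,t)$ for the height after $t$ shuffles.

\subsection{A min-max recursion}

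In each of the three cases, the updated height is $\max(E,W)-1$ when the coin is $1$, and $\min(N,S)+1$ when it is $0$. To make use of this, we give each round of updates its own level. For integers $k\ge0$ let
\[
\Lambda_k=\{x\in\Z^2: x_1+x_2\equiv k \bmod 2\},\qquad D_k=\{x\in\Lambda_k:|x|_1\le k\},
\]
and let $\Lambda=\{(x,k):k\ge0,\ x\in\Lambda_k\}$. A {\it surface} driven by coins $\omega(x,k)\in\{0,1\}$ is a function $f:\Lambda\to\R$ such that, for $k\ge1$,
\begin{equation}\label{eq:rule}
f(x,k)=\begin{cases}\max(E,W)-1&\text{if }\omega(x,k)=1,\\ \min(N,S)+1&\text{if }\omega(x,k)=0,\end{cases}
\end{equation}
where $E,W,N,S$ are the values of $f(\cdot,k-1)$ around $x$. The level $f(\cdot,0)$ may be any real function.

Once the lowering by $2$ is undone, the shuffling height process is a surface driven by independent $p$-coins. Precisely, this surface is
\begin{equation}\label{eq:dict}
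f(x,k)=h(x+e_1,t)+2t,\qquad t=\lceil k/2\rceil .
\end{equation}
Its odd levels record the even faces, and its even levels record the odd faces.

\section{The main result}\label{sec:main}

Let $\Gamma$ be the set of functions $g:\R^2\to\R$ with $|g(x)-g(y)|\le2|x-y|_\infty$ for all $x,y$. On $U=\{\rho\in\R^2:|\rho|_1\le2\}$ define
\begin{equation}\label{eq:H}
H(\rho)=\frac4\pi\cos^{-1}\Big(q\cos\frac{\pi\rho_2}2-p\cos\frac{\pi\rho_1}2\Big).
\end{equation}

\begin{thm}[Zhang \cite{Zh18}]\label{thm:main}
Let $g\in\Gamma$. Let $h_n$ be shuffling height processes with admissible, possibly random, initial conditions such that, for every $R>0$,
\begin{equation}\label{eq:init}
\lim_{n\to\infty}\Ex\sup_{|x|_1\le R}\Big|\frac1nh_n(\lfloor nx\rfloor,0)-g(x)\Big|=0 .
\end{equation}
Then, for every $R>0$,
\begin{equation}\label{eq:hydro}
\lim_{n\to\infty}\Ex\sup_{|x|_1\le R,\ 0\le t\le R}\Big|\frac1nh_n(\lfloor nx\rfloor,\lfloor nt\rfloor)-u(x,t)\Big|=0,
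\end{equation}
where $u$ is the unique viscosity solution of
\begin{equation}\label{eq:pde}
u_t+H(u_x)=0,\qquad u(\cdot,0)=g .
\end{equation}
\end{thm}

Viscosity solutions are recalled in Section~\ref{sec:vs}.

\begin{rem}
Put $c_i=\cos(\pi\rho_i/2)$. Convexity of the square gives
\[
1-(qc_2-pc_1)^2\ge p(1-c_1^2)+q(1-c_2^2),
\]
so both partial derivatives of $H$ are bounded by $2$ in the interior $U^o$ of $U$. We may therefore extend $H$ to a Lipschitz function on $\R^2$. The proof uses only the values of $H$ on $U$, so $u$ does not depend on the extension.
\end{rem}

\section{Limit points}\label{sec:lp}

\subsection{Basic properties of surfaces}

\begin{lem}[Comparison]\label{lem:comp}
Let $f,f'$ be surfaces driven by $\omega,\omega'$. Let $(x,k),(x',k')\in\Lambda$ and $0\le m\le\min(k,k')$. Suppose that $\omega(x+z,k-j)=\omega'(x'+z,k'-j)$ for all $0\le j<m$ and $z\in D_j$. Then $f(x,k)-f'(x',k')$ lies between the minimum and the maximum of
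\[
f(x+z,k-m)-f'(x'+z,k'-m),\qquad z\in D_m .
\]
\end{lem}
\begin{proof}
Both expressions in \eqref{eq:rule} are nondecreasing in $E,W,N,S$ and commute with adding a constant. Now use induction on $m$.
\end{proof}

Two points of $\Lambda_k$ are {\it diagonal neighbors} if they differ by $(\pm1,\pm1)$. Call a function on $\Lambda_k$ or on $D_k$ {\it regular} if its values at diagonal neighbors differ by at most $2$. On $\Lambda_k$ this is the same as being $2$-Lipschitz for $|\cdot|_\infty$.

\begin{lem}[Regularity]\label{lem:reg}
If level $0$ of a surface is regular, then so is every level. Moreover, in the notation of \eqref{eq:rule},
\begin{equation}\label{eq:sandwich}
\max(E,W)-1\le f(x,k)\le\min(N,S)+1 .
\end{equation}
The two bounds differ by at most $4$, and $f(x,k)$ is within $3$ of each of $E,W,N,S$.
\end{lem}
\begin{proof}
Suppose level $k-1$ is regular. Then each of $E,W$ is within $2$ of each of $N,S$. So the left side of \eqref{eq:sandwich} is at most the right side, which gives \eqref{eq:sandwich} for either coin, and the last sentence follows. Diagonal neighbors $x,x'\in\Lambda_k$ have a common neighbor $y$ which is vertical for $x$ and horizontal for $x'$. By \eqref{eq:sandwich},
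\[
f(x,k)\le f(y,k-1)+1\le f(x',k)+2 .
\]
By symmetry in $x$ and $x'$, level $k$ is regular.
\end{proof}

\subsection{Precompactness}

We say that random surfaces $f_n$ have {\it scaling limit} $v$ if $v$ is a deterministic Lipschitz function on $\R^2\times[0,\infty)$ and, for every $R>0$,
\begin{equation}\label{eq:scaling}
\Ex\max_{(x,k)\in\Lambda,\ |x|_1+k\le Rn}\Big|\frac1nf_n(x,k)-v\Big(\frac xn,\frac kn\Big)\Big|\longrightarrow0 .
\end{equation}

\begin{prop}\label{prop:compact}
Let each $f_n$ be driven by independent coins, not necessarily identically distributed. Suppose that $f_n(\cdot,0)$ is deterministic and regular, and that $f_n(0,0)=O(n)$. Then every subsequence has a further subsequence with a scaling limit $v$, and $v(\cdot,s)\in\Gamma$ for all $s\ge0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:reg},
\[
|f_n(x,k)-f_n(y,l)|\le2|x-y|_\infty+5|k-l| .
\]
So the functions $(x/n,k/n)\mapsto\frac1n\Ex f_n(x,k)$ have uniformly Lipschitz extensions to $\R^2\times[0,\infty)$. By the Arzel\`a-Ascoli theorem, these converge locally uniformly along a further subsequence to some Lipschitz $v$ with $v(\cdot,s)\in\Gamma$.

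It remains to compare $f_n$ with its mean. McDiarmid's inequality \cite{Mc89} states that if $F$ is a function of $k$ independent random elements, and changing any one of them changes $F$ by at most $c$, then $\Prb(|F-\Ex F|\ge\lambda)\le2\exp(-2\lambda^2/(kc^2))$. Regard all the coins of one level as a single element. Changing them moves each value on that level by at most $4$, by Lemma~\ref{lem:reg}. It then moves each later value by at most $4$, by Lemma~\ref{lem:comp}. Hence $|f_n(x,k)-\Ex f_n(x,k)|\le4k$ and, for $k\ge1$,
\begin{equation}\label{eq:conc}
\Prb\big(|f_n(x,k)-\Ex f_n(x,k)|\ge\varepsilon n\big)\le2e^{-\varepsilon^2n^2/(8k)} .
\end{equation}
A union bound over the $O(n^3)$ points in \eqref{eq:scaling} finishes the proof.
\end{proof}

\section{The Aztec surface}\label{sec:aztec}

\subsection{Construction and time reversal}

Let $A$ be the surface with $A(x,0)=2|x_2|$ whose coin at $(x,k)$ is an independent $p$-coin if $|x|_1<k$, and is fixed to be $1$ if $|x|_1\ge k$. By induction on $k$, rule \eqref{eq:rule} gives
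\begin{equation}\label{eq:outside}
A(x,k)=2|x_2|-k\ \text{ if }|x|_1\ge k,\qquad A(x,k)\equiv2x_2-k \pmod 4\ \text{ for all }x .
\end{equation}
Call $\{x:|x|_1=k\}$ the {\it rim} of $D_k$. Thus $D_{k+1}$ is the disjoint union of its rim and $D_{k-1}$, where $D_{-1}=\emptyset$. Let $\cA_k$ be the finite set of regular functions on $D_k$ which are congruent to $2x_2-k$ modulo $4$ and equal to $2|x_2|-k$ on the rim. Their values at diagonal neighbors differ by exactly $2$. The restrictions $A_k=A(\cdot,k)|_{D_k}\in\cA_k$ form a Markov chain, whose transition probabilities we denote by $P(\varphi,\psi)$.

There is also a {\it backward step}. Given $\psi\in\cA_{k+1}$, set independently at each $x\in D_k$
\begin{equation}\label{eq:back}
\varphi(x)=\begin{cases}\min(E,W)+1&\text{with probability }p,\\ \max(N,S)-1&\text{with probability }q,\end{cases}
\end{equation}
where $E,W,N,S$ are the values of $\psi$ around $x$. Let $Q(\psi,\cdot)$ be the law of $\varphi$.

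We claim that $\varphi\in\cA_k$. Since $-\varphi$ is obtained from $-\psi$ by \eqref{eq:rule}, the proof of Lemma~\ref{lem:reg} shows that $\varphi$ is regular and that
\[
\max(N,S)-1\le\varphi(x)\le\min(E,W)+1 .
\]
The congruence is immediate from \eqref{eq:back}. A point $x$ on the rim of $D_k$ has a horizontal and a vertical neighbor on the rim of $D_{k+1}$. There $\psi$ equals $2|x_2|-k-1$ and $2|x_2|-k+1$ respectively, so the last display forces $\varphi(x)=2|x_2|-k$. This proves the claim.

\begin{lem}[Time reversal]\label{lem:reverse}
Given $A_{k+1}$, the conditional law of $A_k$ is $Q(A_{k+1},\cdot)$.
\end{lem}
\begin{proof}
Let $\varphi\in\cA_k$ and $\psi\in\cA_{k+1}$. For adjacent $x\in D_k$ and $y\in D_{k+1}$, give the edge $xy$ a weight depending on $j=\psi(y)-\varphi(x)$:
\[
\text{horizontal edge: }\begin{cases}1&j=-1,\\ \sqrt q&j=3,\end{cases}
\qquad
\text{vertical edge: }\begin{cases}1&j=1,\\ \sqrt p&j=-3,\end{cases}
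\]
and weight $0$ for any other $j$. Let $\Pi(\varphi,\psi)$ be the product of all edge weights. We evaluate it in two ways.

First group the edges by their endpoint $y\in D_{k+1}$. If $y$ is on the rim, its neighbors in $D_k$ are on the rim too, and all its edges have weight $1$. If $y\in D_{k-1}$, the values of $\varphi$ around $y$ form one of the four patterns below, for some integer $m$. The table lists the values of $\psi(y)$ for which the four edges at $y$ have nonzero product.
\begin{center}
\begin{tabular}{@{}lllll@{}}\toprule
$\{E,W\}$&$\{N,S\}$&$\psi(y)$&product&$\zeta$\\\midrule
$\{m-2,m+2\}$&$\{m\}$&$m+1$&$\sqrt q$&$\sqrt q$\\
$\{m\}$&$\{m-2,m+2\}$&$m-1$&$\sqrt p$&$\sqrt p$\\
$\{m\}$&$\{m-2\}$&$m-1$&$1$&$1$\\
$\{m\}$&$\{m+2\}$&$m-1$ or $m+3$&$p$ or $q$&$1$\\\bottomrule
\end{tabular}
\end{center}
In every row, the product is $\zeta$ times the probability that \eqref{eq:rule} produces $\psi(y)$. Let $Z(\varphi)$ be the product of the numbers $\zeta$ over $y\in D_{k-1}$. Then $\Pi(\varphi,\psi)=Z(\varphi)P(\varphi,\psi)$.

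Now group the edges by their endpoint $x\in D_k$. Since $j=(-\varphi(x))-(-\psi(y))$, the same table applies to the value $-\varphi(x)$ and the pattern of $-\psi$ around $x$. Negating a pattern does not change $\zeta$. Hence $\Pi(\varphi,\psi)=Z(\psi)Q(\psi,\varphi)$, and so
\begin{equation}\label{eq:balance}
Z(\varphi)P(\varphi,\psi)=Z(\psi)Q(\psi,\varphi).
\end{equation}
The set $\cA_0$ has one element, with $Z=1$. Summing \eqref{eq:balance} over $\varphi\in\cA_k$ shows by induction that $Z$ is the law of $A_k$ for every $k$. Thus both sides of \eqref{eq:balance} equal $\Prb(A_k=\varphi,\,A_{k+1}=\psi)$, and the lemma follows.
\end{proof}

Let $k\ge1$ and $x\in D_{k-1}$, and let $E,W,N,S$ be the values of $A_k$ around $x$. Given $A_k$, the value $A(x,k+1)$ is drawn by \eqref{eq:rule} and the value $A(x,k-1)$ by \eqref{eq:back}. The maximum and the minimum of two numbers add up to their sum, so
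\begin{equation}\label{eq:wave}
\Ex\big[A(x,k+1)+A(x,k-1)\,\big|\,A_k\big]=p(E+W)+q(N+S).
\end{equation}
Inside the cone, the mean of $A$ therefore solves a discrete wave equation.

\subsection{The limit shape}

Let $X$ be uniform on the unit sphere of $\R^3$. By Archimedes' theorem, $X\cdot B$ is uniform on $[-|B|_2,|B|_2]$ for every nonzero vector $B$. Put
\[
B_\pm=(\sqrt p,\pm\sqrt q,0),\qquad L(\xi,\eta)=\Prb(X\cdot B_+\ge\xi,\ X\cdot B_-\ge\eta).
\]
Thus $4\pi L$ is the area common to two caps centered at the unit vectors $B_\pm$.

\begin{prop}\label{prop:shape}
The constant sequence $f_n=A$ has a scaling limit $w$. For $r>0$ and $|y|_1\le r$,
\begin{equation}\label{eq:w}
w(y,r)=r-2y_1-4rL\Big(\frac{y_1+y_2}r,\frac{y_1-y_2}r\Big).
\end{equation}
\end{prop}
\begin{proof}
Let $w$ be any subsequential limit given by Proposition~\ref{prop:compact}. By \eqref{eq:outside}, $w(y,r)=2|y_2|-r$ for $|y|_1\ge r$. So it suffices to show that $w$ satisfies \eqref{eq:w}.

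Let $d(x,k)=\Ex A(x,k)-2|x_2|+k$. This vanishes for $|x|_1\ge k$, and in particular on levels $0$ and $1$. For $k\ge1$ and $x\in\Lambda_{k-1}$ we have
\[
d(x,k+1)+d(x,k-1)-p\sum_\pm d(x\pm e_1,k)-q\sum_\pm d(x\pm e_2,k)=4q\,\mathbf 1\{x\in D_{k-1},\ x_2=0\}.
\]
Indeed, for $x\in D_{k-1}$ this follows from \eqref{eq:wave}, and for other $x$ every term is zero.

We solve this equation by Fourier transform. Let $\hat d_k(\theta)=\sum_{x\in\Lambda_k}d(x,k)e^{i\theta\cdot x}$. Define $\tau\in[0,\pi]$ by $\cos\tau=p\cos\theta_1+q\cos\theta_2$, and put $\chi_k(\tau)=\sin(k\tau)/\sin\tau$. The equation becomes
\[
\hat d_{k+1}+\hat d_{k-1}-2\cos\tau\,\hat d_k=4q\,\chi_k(\theta_1),\qquad\hat d_0=\hat d_1=0 .
\]
We have $\chi_0=0$, $\chi_1=1$ and $\chi_{k+1}(\tau)+\chi_{k-1}(\tau)=2\cos\tau\,\chi_k(\tau)$. Also $\cos\theta_1-\cos\tau=q(\cos\theta_1-\cos\theta_2)$. It follows that
\begin{equation}\label{eq:fourier}
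(\cos\theta_1-\cos\theta_2)\,\hat d_k(\theta)=2\big(\chi_k(\theta_1)-\chi_k(\tau)\big).
\end{equation}

Fix $r>0$ and let $\Delta(y)=w(y,r)-2|y_2|+r$, a continuous function of compact support. Take $k=\lfloor nr\rfloor$. As $\Lambda_k$ has density $1/2$, the Riemann sums $2n^{-3}\hat d_k(\theta/n)$ converge along the subsequence to $\hat\Delta(\theta)=\int\Delta(y)e^{i\theta\cdot y}dy$. Replace $\theta$ by $\theta/n$ in \eqref{eq:fourier}. Then $n\tau\to\|\theta\|:=(p\theta_1^2+q\theta_2^2)^{1/2}$, and we obtain
\[
(\theta_2^2-\theta_1^2)\,\hat\Delta(\theta)=8r\Big(\frac{\sin r\theta_1}{r\theta_1}-\frac{\sin r\|\theta\|}{r\|\theta\|}\Big).
\]
By Archimedes' theorem, the two fractions are the Fourier transforms of the law $\nu$ of $r(X_1,0)$ and the law $\mu$ of $r(\sqrt pX_1,\sqrt qX_2)$. Hence, as distributions,
\[
(\partial_1^2-\partial_2^2)\Delta=8r(\nu-\mu).
\]
The operator $\partial_1^2-\partial_2^2$ has the fundamental solution $\frac12\mathbf 1\{y_1+y_2\le0,\ y_1-y_2\le0\}$. Since $\Delta$ has compact support, we may convolve with it to get
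\[
\Delta(y)=4r\,(\nu-\mu)\{z:\ z_1+z_2\ge y_1+y_2,\ z_1-z_2\ge y_1-y_2\}.
\]
Both sides are continuous, so this holds for every $y$. For $|y|_1\le r$, the $\nu$-measure of the set is $(r-y_1-|y_2|)/(2r)$. Its $\mu$-measure is the value of $L$ in \eqref{eq:w}. This gives \eqref{eq:w}.
\end{proof}

\subsection{Tangent planes}

\begin{prop}\label{prop:tangent}
For every $\rho\in U^o$ there is a point $y$ with $|y|_1<1$ such that $w$ is differentiable at $(y,1)$, with
\[
w_y(y,1)=\rho,\qquad w_r(y,1)=1-\tfrac12H(\rho).
\]
\end{prop}
\begin{proof}
The points $B_\pm$ lie on the equator. For a point $C$ of the open upper hemisphere, let $\alpha,\beta,\gamma$ be the angles of the spherical triangle $B_+B_-C$ at $B_+,B_-,C$. Put $\xi=C\cdot B_+$ and $\eta=C\cdot B_-$. The map $C\mapsto(\xi,\eta)$ is a homeomorphism onto an open ellipse contained in $(-1,1)^2$.

The region $\{X\cdot B_+\ge\xi,\ X\cdot B_-\ge\eta\}$ is a lens whose corners are $C$ and the mirror image of $C$ in the equator. Its sides are an arc of opening $2\alpha$ around $B_+$ and an arc of opening $2\beta$ around $B_-$. The variable $X\cdot B_+$ has density $1/2$, and given $X\cdot B_+=\xi$, the point $X$ lies on the first arc with probability $\alpha/\pi$. The same reasoning applies to $B_-$. So $L$ is $C^1$ on the ellipse, with
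\[
L_\xi=-\frac\alpha{2\pi},\qquad L_\eta=-\frac\beta{2\pi}.
\]
The two arcs have total geodesic curvatures $2\alpha\xi$ and $2\beta\eta$. Their inner normals at $C$ point along the sides $CB_+$ and $CB_-$, so the exterior angle at each corner is $\gamma$. The Gauss-Bonnet formula reads $4\pi L+2\alpha\xi+2\beta\eta+2\gamma=2\pi$, that is,
\[
L-\xi L_\xi-\eta L_\eta=\frac{\pi-\gamma}{2\pi}.
\]
Define $y$ by $y_1+y_2=\xi$ and $y_1-y_2=\eta$, so that $|y|_1<1$. Differentiating \eqref{eq:w} at $(y,1)$ gives
\begin{equation}\label{eq:grad}
w_{y_1}=\frac2\pi(\alpha+\beta-\pi),\qquad w_{y_2}=\frac2\pi(\alpha-\beta),\qquad w_r=1-\frac2\pi(\pi-\gamma).
\end{equation}

Every pair $(\alpha,\beta)\in(0,\pi)^2$ occurs. Indeed, a half great circle from $B_+$ to $-B_+$ and one from $B_-$ to $-B_-$ in the open upper hemisphere always cross, because their endpoints alternate on the equator. Given $\rho\in U^o$, choose
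\[
\alpha=\frac\pi2+\frac\pi4(\rho_1+\rho_2),\qquad\beta=\frac\pi2+\frac\pi4(\rho_1-\rho_2).
\]
Then $w_y=\rho$ by \eqref{eq:grad}. Since $B_+\cdot B_-=p-q$, the spherical law of cosines for angles gives
\begin{align*}
\cos\gamma&=-\cos\alpha\cos\beta+(p-q)\sin\alpha\sin\beta\\
&=-p\cos(\alpha+\beta)-q\cos(\alpha-\beta)=p\cos\frac{\pi\rho_1}2-q\cos\frac{\pi\rho_2}2 .
\end{align*}
Thus $\pi-\gamma=\frac\pi4H(\rho)$ by \eqref{eq:H}, and $w_r=1-\frac12H(\rho)$ by \eqref{eq:grad}.
\end{proof}

\section{Viscosity solution}\label{sec:vs}

A continuous function $u$ on $\R^2\times[0,\infty)$ is a {\it viscosity solution} of \eqref{eq:pde} if $u(\cdot,0)=g$ and the following holds. Let $\phi$ be smooth and agree with $u$ at a point $(x,t)$ with $t>0$. If $\phi\ge u$ near this point, then $\phi_t+H(\phi_x)\le0$ there. If $\phi\le u$ near this point, then $\phi_t+H(\phi_x)\ge0$ there. When $H$ is Lipschitz on $\R^2$, there is at most one viscosity solution. This follows from Ishii \cite[Theorem 2.5]{Is84}, and is stated in this form in \cite[Section 3.2]{Le20}.

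Fix $g\in\Gamma$. From now on, $f_n$ is the surface driven by independent $p$-coins with
\[
f_n(x,0)=ng(x/n),\qquad x\in\Lambda_0 .
\]
This initial level is regular, so Proposition~\ref{prop:compact} applies.

\begin{prop}\label{prop:visc}
If $v$ is a subsequential scaling limit of $f_n$, then $u(x,t)=v(x,2t)-2t$ is a viscosity solution of \eqref{eq:pde}.
\end{prop}
\begin{proof}
Clearly $v(\cdot,0)=g$. After the change of variables, we must check the viscosity inequalities for $v_s=V(v_x)$, where $V=1-\frac12H$.

Let $\phi$ be smooth and touch $v$ from above or from below at $(x,s)$, with $s>0$. Put $\sigma=\phi_x(x,s)$. Since $v(\cdot,s)\in\Gamma$, we have $|\sigma\cdot z|\le2|z|_\infty$ for all $z$, so $\sigma\in U$. Take any $\rho\in U^o$, let $y$ be given by Proposition~\ref{prop:tangent}, and let $0<\delta<\min\{s,(1-|y|_1)/2\}$. Define
\[
G(z)=\big[v(x+z,s-\delta)-v(x,s)\big]-\big[w(y+z,1-\delta)-w(y,1)\big].
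\]
We claim that
\begin{equation}\label{eq:touch}
\min_{|z|_1\le\delta}G(z)\le0\le\max_{|z|_1\le\delta}G(z).
\end{equation}

To see this, choose $(x_n,k_n)$ and $(y_n,n)$ in $\Lambda$ within bounded distance of $n(x,s)$ and $n(y,1)$, and let $m=\lfloor n\delta\rfloor$. For large $n$, we have $|y_n+z|_1<n-j$ whenever $0\le j<m$ and $z\in D_j$. So the coins of $A$ at the points $(y_n+z,n-j)$ are independent $p$-coins. For each $n$ we can therefore couple $A$ with $f_n$ so that these coins equal those of $f_n$ at $(x_n+z,k_n-j)$. Property \eqref{eq:scaling} depends only on the law of each surface, and is not affected by the coupling. Apply Lemma~\ref{lem:comp}, divide by $n$, and let $n\to\infty$ along the subsequence. This proves \eqref{eq:touch}.

Suppose $\phi\ge v$ near $(x,s)$. By Proposition~\ref{prop:tangent}, as $\delta\to0$,
\[
G(z)\le(\sigma-\rho)\cdot z-\delta\big(\phi_s(x,s)-V(\rho)\big)+o(\delta)
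\]
uniformly in $|z|_1\le\delta$. The second inequality in \eqref{eq:touch} then gives
\[
\phi_s(x,s)\le V(\rho)+|\sigma-\rho|_\infty .
\]
Letting $\rho\to\sigma$ within $U^o$, we get $\phi_s(x,s)\le V(\sigma)$. If instead $\phi\le v$ near $(x,s)$, the bound on $G$ is reversed. The first inequality in \eqref{eq:touch} gives $\phi_s(x,s)\ge V(\rho)-|\sigma-\rho|_\infty$, and hence $\phi_s(x,s)\ge V(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:compact} and~\ref{prop:visc}, equation \eqref{eq:pde} has a viscosity solution $u$. By uniqueness, the whole sequence $f_n$ has the scaling limit $v(x,s)=u(x,s/2)+s$.

Let $f_n^*$ be the surface \eqref{eq:dict} built from $h_n$, and drive $f_n$ by the same coins. Lemma~\ref{lem:comp} with $m=k$ gives, for every $R>0$,
\[
\max_{(x,k)\in\Lambda,\ |x|_1+k\le Rn}|f_n^*(x,k)-f_n(x,k)|\le\max_{x\in\Lambda_0,\ |x|_1\le Rn}|h_n(x+e_1,0)-ng(x/n)| .
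\]
The right side has expectation $o(n)$, by \eqref{eq:init} and because $g$ is Lipschitz. So $f_n^*$ also has scaling limit $v$.

Finally, the face $\lfloor nx\rfloor$ is odd or adjacent to an odd face, and adjacent heights differ by at most $3$. Hence $h_n(\lfloor nx\rfloor,\lfloor nt\rfloor)+2\lfloor nt\rfloor$ is within $3$ of the value of $f_n^*$ at a point of $\Lambda$ within bounded distance of $(nx,2nt)$. Since $v$ is Lipschitz and $v(x,2t)-2t=u(x,t)$, we obtain \eqref{eq:hydro}.
\end{proof}

\section{Remarks}\label{sec:rem}

The union bound following \eqref{eq:conc} is summable in $n$, and the comparison of $f_n^*$ with $f_n$ holds for every outcome of the coins. So if the initial conditions converge almost surely and locally uniformly, the convergence in Theorem~\ref{thm:main} is almost sure as well.

The name of the surface $A$ comes from the proof of Lemma~\ref{lem:reverse}. A pair $(A_k,A_{k+1})$ is the height function of a tiling of an Aztec diamond. The edges with $|j|=3$ mark the dominoes, and $\Pi$ is the usual weight of the tiling. This interpretation was not needed in the proof.

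Section~\ref{sec:lp} allows the coins to have any biases. In Section~\ref{sec:aztec} it matters that they all have the same bias $p$, since this is what gives a wave equation with constant coefficients. We do not treat the weights of higher period studied in \cite{CT21}, which also lie outside Theorem~\ref{thm:main}.

\end{document}
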